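# Towards general scalar-Yukawa renormalisation group equations beyond four loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\overline{\text{MS}}$ renormalisation group equations of general four-dimensional theories of scalars and fermions are known to four loops. Two sectors are determined beyond this order. The first comprises all five-loop terms that arise from traces with $\gamma_5$. They affect only the Yukawa couplings and fermion masses, and follow in closed form from periods of six-dimensional $\phi^3$ theory. The second comprises all terms with at least $L-1$ fermion traces at $L$ loops, which are found for every $L$. The $\gamma_5$ terms are evaluated for the Litim-Sannino model and the top Yukawa coupling.

## 1 Introduction

Template renormalisation group equations (RGEs) separate the loop integrals of a quantum field theory from its field content. Once the coefficient of each contraction of couplings is known, the RGEs of any model follow by algebra.

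The two-loop templates are due to Machacek and Vaughn [1]. For scalars and fermions, Steudtner [2] obtained the three-loop order up to twelve constants, which were fixed in [3]. Gauge interactions were added in [4], and the gaugeless templates have since been computed at four loops [5]. At five loops, results exist for purely scalar theories [6] and for special models such as the Gross-Neveu-Yukawa (GNY) theory with one scalar [7]. We are not aware of any five-loop template involving Yukawa couplings.

A new obstacle appears at this order. Gaugeless RGEs are free of the $\gamma_5$ problem through four loops, and the calculation in [5] exploited this by working in a theory without $\gamma_5$. Chakraborty and Moch [8] pointed out that a Levi-Civita tensor can first survive at five loops, in a fermion loop with six legs. To our knowledge, this contribution has not been evaluated. Here we determine it for a general theory, see (6.4) and Tab. 1.

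We also obtain, at every loop order $L$, all terms with at least $L-1$ fermion traces, see (5.2), (5.4), (6.1) and (7.3). For this we use the bubble summation of [9]. It was applied to a single scalar in [10,11], where all bubbles are equal and different contractions of Yukawa matrices cannot be told apart. Both restrictions are removed.

Sections 2–4 fix the notation and the method. The RGEs are derived in Secs. 5–7 and applied in Sec. 8, and Sec. 9 concludes. Two appendices contain a check in three dimensions and the five-loop integrals.

## 2 Setup

We use the notation of [2] for real scalars $\phi_a$ and Weyl fermions $\psi_i$,

$$\mathcal L=\tfrac12\partial^\mu\phi_a\partial_\mu\phi_a+\tfrac i2\psi^j\tilde\sigma^\mu\partial_\mu\psi_j-\tfrac12M^{jk}(\psi_j\varepsilon\psi_k)-V(\phi),\qquad M=\mathrm m+\phi_ay^a .$$

The potential $V$ contains masses, cubic couplings and $\frac1{24}\lambda_{abcd}\phi_a\phi_b\phi_c\phi_d$. Fermion indices run over the Weyl fields and their conjugates, and $y^{ab\ldots}=y^ay^b\cdots$. In terms of the symmetric Yukawa matrices $Y^a$ of the left-handed fields,

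$$\begin{aligned}\mathrm{tr}(y^{ab\ldots})&=\mathrm{tr}(Y^aY^{\dagger b}\cdots)+\mathrm{tr}(Y^{\dagger a}Y^b\cdots),\\ \mathrm{tr}(\chi y^{ab\ldots})&=\mathrm{tr}(Y^aY^{\dagger b}\cdots)-\mathrm{tr}(Y^{\dagger a}Y^b\cdots).\end{aligned}$$

We call the second trace, and any term containing it, *chiral*.

We work in $d=4-2\epsilon$ and absorb all factors $(4\pi)^{-2}$ into the couplings. The $\beta$-functions split into leg and vertex corrections,

$$\beta_{y^a}=\gamma^\phi_{ab}y^b+\gamma^\psi y^a+y^a(\gamma^\psi)^\intercal+\hat\beta_{y^a},\qquad \beta_V=\phi_a\gamma^\phi_{ab}\partial_bV+\hat\beta_V .$$

Suppose an $L$-loop correction to the Euclidean action has the simple pole $\rho/\epsilon$ after subtraction of subdivergences. It then contributes

$$L\rho\ \text{ to }\gamma\quad\text{(kinetic terms)},\qquad -2L\rho\ \text{ to }\hat\beta\quad\text{(vertices)}.\tag{2.1}$$

Masses and cubic couplings are covered by the dummy field method [12].

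For calculations we use Euclidean Majorana spinors. The propagator is $-is(k)$ with $s(k)=\gamma\cdot k/k^2$. The vertex is $-(Y^aP_++Y^{\dagger a}P_-)$ with $P_\pm=\frac12(1\pm\gamma_5)$ and $\gamma_5=\gamma_1\gamma_2\gamma_3\gamma_4$. Each closed loop carries a factor $-\frac12$, and the sum of proper diagrams is minus the correction to the action. A closed loop with Dirac string $X$ yields

$$2\,\mathrm{tr}(y^{ab\ldots})\langle X\rangle+\tfrac12\mathrm{tr}(\chi y^{ab\ldots})\,\mathrm{tr}(\gamma_5X),\qquad\langle X\rangle=\tfrac14\mathrm{tr}X .\tag{2.2}$$

## 3 Handling of $\gamma_5$

We adopt the semi-naïve prescription [13], in which $\gamma_5$ anticommutes and $\mathrm{tr}(\gamma_5X)$ is linear in a totally antisymmetric tensor of rank four. The following counting extends that of [5,8,13].

Integrate over the momentum of a closed fermion loop, and over all scalar lines with both ends on it. The chiral part is then the antisymmetric tensor contracted with momenta entering the loop. It vanishes unless four of these are independent. A chiral loop therefore needs five legs that carry momentum and are not joined to each other. Since the number of its vertices is even, it has at least six.

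At $L$ loops, a self-energy has at most $2L$ Yukawa vertices, a Yukawa vertex correction $2L+1$, and a quartic one $2L+2$. Vertex counterterms can be computed at zero external momenta. For $L\le5$ there are three cases.

- **Scalar self-energy and quartic vertex.** A single antisymmetric tensor cannot occur in the counterterm, so two chiral loops are required. This leaves only the five-loop quartic vertex made of two hexagons. Four of their twelve legs are external, so eight carry momentum where ten are needed.

- **Fermion self-energy.** There is room for one chiral loop. Its tensor must be saturated by the external momentum and at least three Dirac matrices of the open line. The open line then has four vertices, so at most four legs of the hexagon carry momentum to it.

- **Yukawa vertex.** The open line must supply four Dirac matrices, and hence has five vertices. This forces $L=5$ and excludes quartic vertices. All five vertices must be joined to the hexagon, whose sixth leg is the external scalar.

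Counterterm diagrams have fewer Yukawa vertices and are excluded inductively in the same way. Thus only the last family contributes chiral terms through five loops. Its members are labelled by the order $\pi\in S_5$ in which the five scalars meet the hexagon.

These diagrams have no subdivergences. To see this, join the three external lines at a new vertex $0$. The result is a cubic graph $G_\pi$, made of two hexagons with vertex orders $(0,1,\dots,5)$ and $(0,\pi_1,\dots,\pi_5)$, in which equal labels are connected by rungs. A cut through both hexagons has at least four edges. A cut with at most three edges therefore isolates a single vertex, which rules out self-energy and Yukawa subgraphs. A four-scalar subgraph would need a closed fermion loop with four free legs, and there is none.

Consequently each diagram has only a simple pole, whose residue can be computed in four dimensions. The residue does not depend on how $\gamma_5$ is continued. Nor is it changed by redefinitions of the couplings, because these only generate contractions with such subgraphs.

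## 4 Bubble Chains

Shrinking the closed fermion loops of an $L$-loop diagram with $F$ traces to points leaves a graph with $L-F$ loops. For $F=L$, the only proper diagrams are single fermion loops. For $F=L-1$, one obtains one-loop graphs whose scalar lines carry any number of bubbles. We write $\simeq$ for equality up to terms with $F<L-1$.

Choose a scalar basis in which

$$K_{ab}=\tfrac12\mathrm{tr}(y^{ab})$$

is diagonal, with eigenvalues $K_a$. Define $t\propto(\mu^2/p^2)^\epsilon$ by $\int_k k^{-2}(k+p)^{-2}=t/\epsilon$, and put $u=1-t$. A bubble and its counterterm add up to $-p^2K_au/\epsilon$, so the dressed propagator is

$$D_a(p)=\frac1{p^2\,(1-K_au/\epsilon)} ,$$

understood as a series in $K_a$.

The region $t>1$ of the chain momentum is bounded and produces no further ultraviolet pole. In the remaining region we may expand in external momenta and masses. Changing variables from $p^2$ to $u$ gives

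$$\int_p\frac1{p^4}\;\to\;\frac{C(\epsilon)}\epsilon\int_0^1du,\qquad C(x)=\frac{\Gamma(2-2x)}{\Gamma(2-x)\Gamma(1+x)\Gamma(1-x)^2}.\tag{4.1}$$

We also define $A(x)=\frac{1-x}{2-x}C(x)$ and $B(x)=(1-2x)C(x)$. Taylor coefficients are denoted by a subscript and vanish for negative index. The first ones are

| $n$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $A_n$ | $\frac12$ | $-\frac34$ | $-\frac38$ | $\zeta_3-\frac3{16}$ | $\frac32(\zeta_4-\zeta_3)-\frac3{32}$ |
| $B_n$ | $1$ | $-3$ | $1$ | $2\zeta_3+1$ | $3\zeta_4-6\zeta_3+1$ |
| $C_n$ | $1$ | $-1$ | $-1$ | $2\zeta_3-1$ | $3\zeta_4-2\zeta_3-1$ |

**A chain on an open fermion line.** The term of $s(q-p)$ linear in $q$ averages to $(1-2/d)\,\gamma\cdot q/p^2$, while $s(p)^2=1/p^2$. The corrections to the kinetic term and to $y^a$ are therefore

$$y^{cc}\,\Phi_c[A]\quad\text{and}\quad-y^{cac}\,\Phi_c[C],\qquad\Phi_c[g]=\sum_{n\ge0}\frac{K_c^n\,g(\epsilon)}{(n+1)\,\epsilon^{n+1}} .\tag{4.2}$$

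**A chain with both ends on one closed loop.** The large-$p$ expansion of the loop has two parts [14]. In the hard part the fermion momentum is of order $p$. It is proportional to $t/\epsilon$, and integrates to a local term

$$\frac{f(\epsilon)}{\epsilon^2}\int_0^1\frac{(1-u)\,du}{1-K_cu/\epsilon}=\sum_n\frac{K_c^n\,f(\epsilon)}{(n+1)(n+2)\,\epsilon^{n+2}} .$$

The soft part is the fermion loop with (4.2) inserted, which amounts to

$$y^a\to y^a-\Phi_c[C]\,y^{cac}-\tfrac12\Phi_c[A]\,(y^{cca}+y^{acc}).\tag{4.3}$$

The fermionic counterterms remove the poles of $\Phi_c[g]$, leaving $\sum_nK_c^ng_{n+1}/(n+1)$ at $\epsilon=0$. This multiplies the simple pole of the loop. For a soft part $-\Phi_c[g]/\epsilon$, and with $L=n+2$, the two parts combine to

$$L\rho=\sum_nK_c^n\,\frac{f_{n+1}-(n+2)\,g_{n+1}}{n+1}.\tag{4.4}$$

The hard parts involve $G_{\alpha\beta}=\int_k k^{-2\alpha}(k+p)^{-2\beta}$, and the same integrals $N_{\alpha\beta}$ with numerator $-k\cdot(k+p)$. For $p^2=1$ and in units of $t/\epsilon$, they are

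$$G_{21}=2\epsilon-1,\quad N_{21}=\epsilon-1,\quad N_{31}=\tfrac12(1-\epsilon)(1-2\epsilon),\quad N_{22}=-\epsilon(1-2\epsilon).\tag{4.5}$$

No loop in this class receives four independent momenta, so $\gamma_5$ plays no role.

## 5 Scalar and Fermion Anomalous Dimensions

For the scalar self-energy, the chain closes two legs of a fermion box. The six orderings of the legs give

$$\begin{aligned}\int_pD_c(p)\int_k\Big[\,&2\,\mathrm{tr}(y^{abcc})\,\langle s(k)s(k+q)s(k)s(k+p)\rangle\\ &+\mathrm{tr}(y^{acbc})\,\langle s(k)s(k+q)s(k+q+p)s(k+p)\rangle\Big].\end{aligned}\tag{5.1}$$

We expand to order $q^2$ and average over the direction of $q$, using

$$\partial^2s=-2(d-2)\,s/k^2,\qquad s\,\partial_\mu s=-\gamma_\mu s/k^2,\qquad(\partial_\mu s)\,s=-s\gamma_\mu/k^2 .$$

The two Dirac traces yield $(1-\frac2d)N_{31}$ and $-2(1-\frac2d)G_{21}-N_{22}$. The soft parts follow by applying (4.3) to the one-loop pole $q^2K_{ab}/\epsilon$. Hence

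- for $\mathrm{tr}(y^{abcc})$: $f=(1-\epsilon)(1-2\epsilon)A$ and $g=A$;
- for $\mathrm{tr}(y^{acbc})$: $f=(1-2\epsilon)(2A+\epsilon C)$ and $g=C$.

Inserting these in (4.4) and returning to a general basis, we find

$$\gamma^\phi_{ab}\simeq K_{ab}+\sum_{n\ge0}(K^n)_{cd}\left[\eta_n\,\mathrm{tr}(y^{abcd})+\eta'_n\,\mathrm{tr}(y^{acbd})\right],\tag{5.2}$$

$$\eta_n=-A_{n+1}-\frac{3A_n-2A_{n-1}}{n+1},\qquad\eta_n'=\frac{2A_{n+1}-4A_n+B_n-(n+2)C_{n+1}}{n+1}.$$

The values $\eta_1=2$ and $\eta_1'=\frac98$ reproduce the three-loop result of [2]. The five-loop coefficients are

$$\eta_3=\tfrac3{64}+\tfrac34\zeta_3-\tfrac32\zeta_4,\qquad\eta_3'=\tfrac{105}{64}+\tfrac54\zeta_3-3\zeta_4 .\tag{5.3}$$

Their sum matches the five-loop GNY term $(\frac{27}8+4\zeta_3-9\zeta_4)N^4y^5$ of [7], which in that normalisation equals $2(\eta_3+\eta_3')N^4y^5$.

For the fermions, the factor $L=n+1$ in (2.1) cancels the denominator in (4.2), so that

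$$\gamma^\psi\simeq A(K)_{ab}\,y^{ab}.\tag{5.4}$$

This agrees with [2] at three loops and with [7] at five. By Sec. 3, neither anomalous dimension contains a chiral term at five loops.

## 6 Yukawa Interaction and Fermion Masses

The bubble chains (4.2) give

$$\hat\beta_{y^a}\simeq2\,C(K)_{bc}\,y^{bac}.\tag{6.1}$$

We turn to the chiral diagrams of Sec. 3. Let $p_1,\dots,p_5$ be the momenta of the scalars, with $\sum p_i=0$. The open line carries $q_j=p_1+\dots+p_j$ for $j=1,\dots,4$. The hexagon carries $k_0$ on both sides of the external leg, and $k_j=k_0-p_{\pi_1}-\dots-p_{\pi_j}$ in between. Its chiral trace is

$$\mathrm{tr}\left[\gamma_5\,s(k_0)s(k_1)\cdots s(k_4)s(k_0)\right]=-\frac{4\det(k_1,\dots,k_4)}{k_0^2k_1^2\cdots k_4^2}.$$

By $O(4)$ invariance, only the part $\gamma_5\det(q_1,\dots,q_4)$ of the numerator of the open line survives the integration.

The numerical factors are $(-1)^{11}$ from the vertices, $(-i)^{10}$ from the propagators, $-\frac12$ from the loop, $\frac12$ from (2.2), and $-4$ from the trace. Their product is $+1$. The correction to $Y^a$ is thus $-\sum_\pi T^a_\pi J_\pi$, where

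$$T^a_\pi=Y^{b_1}Y^{\dagger b_2}Y^{b_3}Y^{\dagger b_4}Y^{b_5}\ \mathrm{tr}\big(\chi\,y^{a\,b_{\pi_1}\cdots b_{\pi_5}}\big),\qquad J_\pi=\int\frac{\det(q)\det(k)}{\prod q_i^2\,\prod p_i^2\,\prod k_j^2}.$$

Gram determinants are known to shift the dimension of Feynman integrals [15]. In the present case the shift produces a single scalar diagram, as we now show.

Introduce Schwinger parameters for the 14 denominators, with $\alpha_0$ belonging to $k_0$. The exponent is $-\ell^\intercal Q\ell$, with $\ell=(k_0,q_1,\dots,q_4)$ and $\Psi=\det Q$. Write $(k_0,k_1,\dots,k_4)=R\,\ell$. A permutation acts on the space $\sum p_i=0$ with determinant $\mathrm{sgn}\,\pi$, so $\det R=\mathrm{sgn}\,\pi$.

The four Cartesian components of $\ell$ are independent Gaussians with covariance $\frac12Q^{-1}$. The average of $\det(q)\det(k)$ is therefore $4!/2^4$ times the $(0,0)$ minor of $Q^{-1}R^\intercal$. By Cramer's rule, this minor is

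$$\frac{\mathrm{sgn}\,\pi}{\Psi}\,(R^{-1}e_0)^\intercal Q\,e_0=\mathrm{sgn}\,\pi\;\frac{\alpha_0}{\Psi}.\tag{6.2}$$

Indeed, $e_0$ describes a unit flow around the hexagon, and $R^{-1}e_0$ describes the flow with $k_0=1$ and $k_1=\dots=k_4=0$. They share only the line $k_0$.

Including the factor $\Psi^{-2}$ from the Gaussian integral, we obtain

$$J_\pi=\frac32\,\mathrm{sgn}\,\pi\int\prod d\alpha\,\frac{\alpha_0}{\Psi^3}=\frac34\,\mathrm{sgn}\,\pi\,\frac{P_\pi}{5\epsilon}+\text{finite},\qquad P_\pi=2\int\prod d\alpha\;\delta\Big(1-\sum\alpha\Big)\frac{\alpha_0}{\Psi^3}.\tag{6.3}$$

The factor $\alpha_0$ restores the second propagator with momentum $k_0$. Thus $P_\pi$ is the period of the same diagram in six-dimensional $\phi^3$ theory. It is finite because $G_\pi$ has no non-trivial cut with three or fewer edges, and it depends only on the graph $G_\pi$ [16].

With (2.1), the complete chiral part of the five-loop RGEs is

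$$\boxed{\;\beta^{5\ell,\chi}_{Y^a}=\frac32\sum_{\pi\in S_5}\mathrm{sgn}(\pi)\,P_\pi\;Y^{b_1}Y^{\dagger b_2}Y^{b_3}Y^{\dagger b_4}Y^{b_5}\ \mathrm{tr}\big(\chi\,y^{a\,b_{\pi_1}\cdots b_{\pi_5}}\big)\;}\tag{6.4}$$

The period is unchanged if the cycle $0\pi_1\cdots\pi_5$ is read backwards, or if its labels are shifted or reflected modulo 6. This leaves twelve classes with nine distinct values, listed in Tab. 1. All five-loop $\phi^3$ periods were computed by Borinsky and Schnetz [16]. Appendix B derives the entries needed here from three of their values.

| cycles $0\pi_1\cdots\pi_5$ | number of $\pi$ | period | value |
|---|---|---|---|
| 012345 | 2 | $P_1=1$ | 1 |
| 012354 | 12 | $P_2=\frac{147}{16}\zeta_7-\frac52\zeta_5-5\zeta_3$ | 0.66161 |
| 012543 | 6 | $P_3=\frac{10}3(\zeta_3-\zeta_5)$ | 0.55043 |
| 012453 | 24 | $P_4=\frac{147}{16}\zeta_7-5\zeta_5-3\zeta_3$ | 0.47340 |
| 013254, 024351 | 12 + 6 | $P_5=4\zeta_3-3\zeta_3^2$ | 0.47341 |
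| 032541 | 4 | $P_6=5\zeta_5-4\zeta_3$ | 0.37641 |
| 042351, 034251 | 12 + 12 | $P_7=\zeta_3^2+2\zeta_3-\frac{10}3\zeta_5$ | 0.39263 |
| 013524, 014253 | 12 + 12 | $P_8=3\zeta_3^2+5\zeta_5-\frac{147}{16}\zeta_7$ | 0.25525 |
| 024153 | 6 | $P_9=\frac{35}3\zeta_7-8\zeta_3^2$ | 0.20455 |

*Table 1: The periods in (6.4).*

The fermion mass $\beta$-function follows from (6.1) and (6.4) with $y^a\mapsto\mathrm m$. An independent test of the method is given in Appendix A.

## 7 Scalar Quartic Interactions

There are no chiral terms at five loops. The terms with $L-1$ traces are contained in $\frac12\int_p\mathrm{Tr}\ln\left[p^2+V''+\Pi(p)\right]$, supplemented by counterterms. Here $\mathrm{Tr}$ acts on scalar indices, $V''_{ab}=\partial_a\partial_bV$, and

$$\Pi_{ab}=\int_k\left\{-k\cdot(k+p)\,\mathrm{tr}\big[y^a\Delta_k\,y^b\Delta_{k+p}\big]+\mathrm{tr}\big[y^aM\Delta_k\,y^bM\Delta_{k+p}\big]\right\},\qquad\Delta_k=\frac1{k^2+M^2}.$$

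Define

$$U_{ab}=\mathrm{tr}(y^{ab}M^2),\qquad W_{ab}=\mathrm{tr}(y^aMy^bM).$$

By (4.5), the term of $\Pi$ quadratic in $M$ is $\frac t\epsilon[2(1-\epsilon)U+W]$. The one-loop counterterm $-\mathrm{tr}M^4/(4\epsilon)$ of the potential adds $-\frac1\epsilon(2U+W)$. Together with $V''$, these give

$$\mathcal M=V''-2U-\frac u\epsilon\big[2(1-\epsilon)U+W\big].$$

The second order in $\mathcal M$ contains two chains,

$$-\frac{C(\epsilon)}{4\epsilon}\int_0^1\frac{\mathcal M_{ab}\mathcal M_{ab}\;du}{(1-K_au/\epsilon)(1-K_bu/\epsilon)}.\tag{7.1}$$

Both chains depend on the same variable $u$. The order $n$ in $K$ thus appears only through the combination

$$(X,X')_n=\sum_{j=0}^n\mathrm{Tr}\big(K^jXK^{n-j}X'\big).$$

The $u$ integrals are elementary. The loop order to be used in (2.1) is $n+1$ plus the number of factors $U$ and $W$.

The remaining terms come from a single chain attached to the part of $\Pi$ quartic in $M$. Its hard part is

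$$\frac{t\,(1-2\epsilon)}{\epsilon\,p^2}\Big[(1-\epsilon)\,\mathrm{tr}(y^{ab}M^4)-\epsilon\,\mathrm{tr}(y^aM^2y^bM^2)+2\,\mathrm{tr}(y^aM^3y^bM)\Big].\tag{7.2}$$

The soft part follows by applying (4.3) to $\mathrm{tr}M^4/(4\epsilon)$. The three traces therefore enter (4.4) with

$$(f,g)=\big(\tfrac12(1-\epsilon)B,\;A\big),\qquad\big(-\tfrac12\epsilon B,\;0\big),\qquad(B,\;C).$$

Collecting all terms, we arrive at

$$\begin{aligned}\hat\beta_V\simeq-\tfrac12\mathrm{tr}M^4+\sum_{n\ge0}\Big\{&\tfrac12C_n(V'',V'')_n-2\Big[C_{n+1}+\tfrac{C_n}{n+1}\Big](V'',U)_n-C_{n+1}(V'',W)_n\\ &+2\Big[C_{n+2}+\tfrac{2C_{n+1}}{n+2}+\tfrac{2C_n}{(n+1)(n+2)}\Big](U,U)_n\\ &+2\Big[C_{n+2}+\tfrac{C_{n+1}}{n+2}\Big](U,W)_n+\tfrac12C_{n+2}(W,W)_n\\ &+\tfrac{2(n+2)A_{n+1}-B_{n+1}+B_n}{n+1}\,(K^n)_{ab}\,\mathrm{tr}(y^{ab}M^4)\\ &+\tfrac{B_n}{n+1}\,(K^n)_{ab}\,\mathrm{tr}(y^aM^2y^bM^2)\\ &+2\Big[C_{n+1}+\tfrac{2C_n}{n+1}\Big](K^n)_{ab}\,\mathrm{tr}(y^aM^3y^bM)\Big\}.\end{aligned}\tag{7.3}$$

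The coefficients of $\phi^4$, $\phi^3$ and $\phi^2$ give the quartic, cubic and mass terms. Since $A$, $B$ and $C$ are analytic for $|x|<\frac32$, the series converge when all eigenvalues of $K$ are below $\frac32$.

At three loops, (7.3) reproduces every quartic vertex term with two traces in [2]. For the GNY model in the normalisation of [7], where $K=Ny$, equations (5.2) and (7.3) give the five-loop terms

$$\beta_\lambda\supset N^4y^4\Big[36(15\zeta_4-10\zeta_3-5)\lambda^2+\big(\tfrac{699}4+248\zeta_3-450\zeta_4\big)\lambda y+\big(90\zeta_4-\tfrac{157}4\zeta_3-\tfrac{2623}{64}\big)y^2\Big],$$

in agreement with the direct computation there.

## 8 Example: Litim-Sannino Model

Consider $N_c$ copies of fermions coupled by $-y\,\overline\Psi_LH\Psi_R+\text{h.c.}$, where $H$ is a complex $n_L\times n_R$ matrix with kinetic term $\mathrm{tr}(\partial_\mu H^\dagger\partial^\mu H)$. The Litim-Sannino model [17] has $n_L=n_R=N_f$.

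The matrices $Y^a$ couple to $H$ only, and $Y^{\dagger a}$ to $H^\dagger$ only. Hence only the first trace in $\mathrm{tr}(\chi\cdots)$ contributes to (6.4), and only for the twelve permutations that map odd labels to odd labels. The trace supplies a factor $2N_c$. The signs and closed flavour loops are as follows.

| period | sign | flavour factors of the permutations |
|---|---|---|
| $P_1$ | $+$ | $n_L^2n_R^2$, $1$ |
| $P_3$ | $-$ | $n_Ln_R$, six times |
| $P_6$ | $+$ | $n_L^2$, $n_R^2$, $1$, $1$ |

Restoring the loop factors, we obtain

$$\beta_y^{5\ell,\chi}=\frac{3N_c\,y^{11}}{(4\pi)^{10}}\Big[n_L^2n_R^2+1-20(\zeta_3-\zeta_5)\,n_Ln_R+(5\zeta_5-4\zeta_3)(n_L^2+n_R^2+2)\Big].$$

In the Veneziano limit, with $\alpha_y=N_cy^2/(4\pi)^2$, the effect survives and is rational:

$$\beta^{5\ell,\chi}_{\alpha_y}=6\,(N_f/N_c)^4\,\alpha_y^6 .$$

The top Yukawa coupling of the Standard Model corresponds to $N_c=3$, $n_L=2$ and $n_R=1$. With $\alpha_t=y_t^2/(4\pi)^2$, the chiral part of the $\alpha_t^6$ term is

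$$\beta^{5\ell,\chi}_{\alpha_t}=18\,(5-68\zeta_3+75\zeta_5)\,\alpha_t^6\approx18.5\,\alpha_t^6 .$$

The Wess-Zumino model with superpotential $\frac16y\Phi^3$ corresponds to $N_c=\frac12$ and $n_L=n_R=1$. Its chiral term is $3(1-18\zeta_3+20\zeta_5)\,y^{11}/(4\pi)^{10}$, which is not zero. The five-loop vertex correction therefore cannot vanish both with and without the $\gamma_5$ traces.

## 9 Discussion and Outlook

We have extended the general scalar-Yukawa RGEs past four loops in two sectors. The chiral sector is complete at five loops and is given by (6.4). The terms with at least $L-1$ traces are known at all orders.

This is not the full five-loop template. The non-chiral terms involving Yukawa couplings and at most three fermion traces are still missing. They can, however, be computed in a theory without $\gamma_5$, as was done at four loops in [5]. Adding (6.4) then gives the result for arbitrary Weyl fermions.

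At six loops, the diagrams of (6.4) occur as subdivergences. Chiral terms can then enter the anomalous dimensions and the quartic coupling, and their evaluation will require a definite continuation of $\gamma_5$.

## A Comparison to Three-Dimensional RGEs

For three-dimensional spinors, the product of three Dirac matrices contains the term $i\epsilon^{\mu\nu\rho}$. This produces four-loop Yukawa terms in which a pentagon is joined to an open line with four vertices [18]. In [5], their eight coefficients were fixed by imposing supersymmetry. The method of Sec. 6 computes them directly.

The product of the two antisymmetric tensors is the Gram determinant $\det(q_i\cdot k_j)$ of rank three. The numerical factors multiply to $(-1)^9(-i)^8(-\frac12)\cdot2\cdot i^2=-1$, where the 2 is the spinor trace. The Gaussian average is $4\cdot3\cdot2/2^3=3$ times the minor (6.2), now with $\det R=-\mathrm{sgn}\,\pi$. Therefore

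$$\tilde\beta_{y^a}=3\sum_{\pi\in S_4}\mathrm{sgn}(\pi)\,P_\pi\;y^{b_1b_2b_3b_4}\,\mathrm{tr}\big(y^{a\,b_{\pi_1}\cdots b_{\pi_4}}\big).$$

The cycle $0\pi_1\cdots\pi_4$ shares five, three, two or no edges with the pentagon $01234$. In the notation of Appendix B, the respective periods are $o$, $h$, $P_3$ and $P_6$, with signs $+,-,+,-$. Each trace occurs twice, so the coefficients are

$$6o=2(1+10\zeta_3-10\zeta_5),\quad-6h=2(7\zeta_3-10\zeta_5),\quad6P_3=20(\zeta_3-\zeta_5),\quad-6P_6=6(4\zeta_3-5\zeta_5).$$

These agree with all eight coefficients in eq. (3.21) of [5]. For a single scalar, they sum to the combination $1+107\zeta_3-125\zeta_5$ found in [18].

## B Evaluation of the Periods

**Notation.** In position space, a period is the integral of $\prod(x_{ij}^2)^{-n_{ij}}$ with measure $d^6x/\pi^3$ and three vertices fixed at $0$, a unit vector and $\infty$ [16]. Every vertex obeys $\sum_jn_{ij}=6$, and the edges of $G_\pi$ have $n=2$.

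We write $[T|Z]$ for a graph on seven vertices. Here $T$ lists paths of edges with $n=2$, and $Z$ lists paths of edges with $n=0$. An edge listed twice in $Z$ has $n=-1$, and all unlisted pairs have $n=1$. A subscript marks graphs with fewer vertices.

**Rules.** We use three standard identities for the integral $I$ over one vertex.

1. *Star–triangle.* A vertex with three edges $n=2$ may be deleted, raising the three indices between its neighbours by one.

2. *Box.* Applying rule 1 twice gives $x_{ab}^2\,I(2,2,1,1)=x_{cd}^2\,I(1,1,2,2)\equiv I_{ab|cd}$ for neighbours $a,b,c,d$.

3. *Pentagon.* For five neighbours $1,2,3,4,k$, let $I_m$ have index 2 towards $m$ and index 1 towards the others. Then
$$\sum_{m=1}^4x_{km}^2\,I_m=I_{12|34}+I_{13|24}+I_{14|23}.$$
For $x_k\to\infty$ this is the triangle rule [19], and conformal covariance gives the general case.

In Feynman parameters, $I_{ab|cd}$ is $-x_{ab}^2\,\partial/\partial x_{ab}^2$ acting on the four-dimensional box integral. The right-hand side of rule 3 therefore equals that box.

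**Reduction.** Rules 1 and 2 turn the first graph of Tab. 1 into a tetrahedron with all $n=2$, so $P_1=1$. The others become

$$\begin{aligned}P_2&=[1234567|1463527],&P_3&=[123,456|25]_6,\\ P_4&=[1234567|1364257],&P_5&=[1234,567|1364,527],\\ P_6&=[12,34,56|\,]_6,&P_7&=[123,456|4251,36],\\ P_8&=[1234,56|136,425],&P_9&=[123,45|13,425].\end{aligned}$$

We also need the auxiliary graphs

$$\begin{aligned}\omega&=[123451|\,]_5,&h&=[123456|24,35]_6,\\ o&=[1234561|14,26,35]_6,&w&=[1234,567|13624,57],\\ r&=[123,45,67|426,15,37],&f_1&=[1234,567|42635,17],\\ f_2&=[1234567|1426357],&f_3&=[12,34|13,24],\\ f_4&=[12,34,56|23,45,16],&f_5&=[123,45,67|425,16,37],\\ f_6&=[123,45,67|426,13,57],&f_7&=[12345,67|24,24,536,17].\end{aligned}$$

None of these contains an edge with $n>2$ or a triangle of edges with $n=2$, so all converge.

In each row below, rule 3 is applied at the vertex $v$ with distinguished neighbour $k$, such that the given graph is one of the four terms on the left. All terms are then identified using rules 1 and 2.

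| graph | $v,k$ | relation |
|---|---|---|
| $P_6$ | 1, 3 | $2P_6+2P_3=P_3+2h$ |
| $P_3$ | 1, 4 | $2P_3+2h=h+o+\omega$ |
| $h$ | 1, 5 | $2h+o+P_3=2\omega+1$ |
| $P_5$ | 4, 1 | $P_5+P_6+2P_4=P_5+2P_2$ |
| $P_8$ | 1, 4 | $P_8+P_6+P_7+r=P_7+P_4+f_1$ |
| $P_8$ | 1, 6 | $2P_8+2r=P_6+2P_7$ |
| $P_8$ | 1, 7 | $P_8+P_7+P_5+P_4=P_3+P_4+f_2$ |
| $P_7$ | 1, 6 | $2P_7+f_1+r=P_3+P_4+f_2$ |
| $P_9$ | 4, 1 | $P_9+f_6+2P_8=w+2r\quad(*)$ |
| $P_9$ | 1, 6 | $P_9+2P_7+f_5=P_6+2P_5$ |
| $f_3$ | 1, 4 | $4f_3=3P_9$ |
| $f_3$ | 1, 5 | $f_3+P_9+2f_4=f_6+2P_8$ |
| $f_5$ | 1, 4 | $f_5+r+f_4+f_6=r+P_7+f_7$ |
| $w$ | 5, 2 | $w+f_6+r+f_7=P_7+f_1+P_4$ |

Eliminating the $f_i$ gives

$$\begin{gathered}o=P_3+\tfrac13,\qquad h=\omega+\tfrac13-P_3,\qquad P_6=h-\tfrac12P_3,\qquad P_2=P_4+\tfrac12P_6,\\ P_7=2P_4+P_5-P_6-2r,\qquad P_8=P_7+\tfrac12P_6-r,\\ 35P_9=16P_5+20P_6+8P_7-80P_8+28w .\end{gathered}\tag{B.1}$$

From [16] we take the three-loop period $\omega=\zeta_3-\frac13$ and the two five-loop periods

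$$P_{5,5}=4\zeta_3-3\zeta_3^2,\qquad P_{5,9}=\tfrac{147}{16}\zeta_7-5\zeta_5-3\zeta_3 ,$$

whose graphs reduce to $P_5$ and $P_4$, respectively. It remains to compute $P_3$, $w$ and $r$.

**Wheels.** By rule 2, $P_3$ and $w$ are closed chains of four and five edges with $n=2$, whose vertices are joined to $0$ and $\infty$ with $n=1$. Such a chain is diagonal in the basis $e^{i\nu\tau}C^{(2)}_{l-2}(\cos\theta)$, where $\tau=\ln|x|$ and $l\ge2$. Each edge has eigenvalue $4/(\nu^2+l^2)$, with multiplicity $l^2(l^2-1)/12$. A closed chain of $m$ edges thus equals

$$\sum_l\frac{l^2(l^2-1)}{12}\int\frac{d\nu}{2\pi}\frac{4^m}{(\nu^2+l^2)^m}=\frac16\binom{2m-2}{m-1}(\zeta_{2m-5}-\zeta_{2m-3}).$$

This gives $P_3$ and $w=\frac{35}3(\zeta_5-\zeta_7)$.

**The integral $r$.** The right-hand side of $(*)$ is a chain of three edges, closed by the four-dimensional box and an edge with $n=1$. Define $\kappa=1/(2\cosh\tau-2\cos\theta)$ and

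$$F_1=\sum_{l\ge1}\frac{1+l|\tau|}{l^2}\,e^{-l|\tau|}\sin l\theta,\qquad F_2=\sum_{l\ge1}\frac{3+3l|\tau|+l^2\tau^2}{l^4}\,e^{-l|\tau|}\sin l\theta .$$

The chain is $(F_2\cos\theta-\sin\theta\,\partial_\theta F_2)/\sin^3\theta$, the closing factor is $2\kappa F_1/\sin\theta$, and the measure is $\frac8{3\pi}\sin^4\theta\,d\theta\,d\tau$. Using $\kappa\cos\theta=\kappa\cosh\tau-\frac12$, we find

$$w+2r=\frac{16}{3\pi}\int_{-\infty}^\infty d\tau\int_0^\pi d\theta\;F_1\Big[\kappa\cosh\tau\,F_2-\tfrac12F_2-\kappa\sin\theta\,\partial_\theta F_2\Big].$$

The integrals $\frac{16}\pi\int\kappa\cosh\tau\,F_1F_2$ and $\frac{16}\pi\int F_1F_2$ are the four-dimensional five-loop zigzag and wheel periods, $\frac{441}8\zeta_7$ [20] and $70\zeta_7$.

In the last term we insert $\kappa\sin\theta=\sum_ne^{-n|\tau|}\sin n\theta$. The $\theta$ integral restricts $n$ to the sum or the difference of the other two summation indices. After the $\tau$ integral and partial fractions, this term contributes

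$$-\tfrac83\left[\tfrac92\zeta(3,3)+\tfrac{27}4\zeta(4,2)+15\,\zeta(5,1)\right]=-4\zeta_3^2 ,$$

where $\zeta(a,b)=\sum_{m>l}m^{-a}l^{-b}$. Hence $w+2r=\frac{161}{24}\zeta_7-4\zeta_3^2$, that is,

$$r=\tfrac{147}{16}\zeta_7-\tfrac{35}6\zeta_5-2\zeta_3^2 .$$

Inserting these values in (B.1) yields Tab. 1.
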